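\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round,authoryear]{natbib}

\newtheorem{lemma}{{\sc Lemma}}
\newtheorem{proposition}{{\sc Proposition}}
\newtheorem{remark}{{\sc Remark}}
\newcommand{\E}{\mathbb{E}}

\title{Equal Pay for Similar Work\\ with Any Number of Firms and Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Gentile Passaro, Kojima, and Pakzad-Hurson (2026) show that, with two firms and two groups of workers, an ``equal pay for similar work'' law generically segregates firms and shifts the wage gap toward the larger group. We characterize the core with $n$ firms and $m$ groups. If $n>m$, wages are unaffected. If $n=m$, every group loses the same total amount, and the greatest possible loss is at least $me^{1-m}$ times the smallest of the groups' wage bills. This constant, which is $2/e$ for two groups, is optimal. If $n<m$, the wage gap can move toward the smallest group, and the core is empty on an open set of markets.
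\end{abstract}

\section*{Introduction}

\begin{flushright}
\begin{quote}
``An employer shall not pay any of its employees at wage rates less than the rates paid to employees of \textbf{another race or ethnicity} for substantially similar work\ldots\ [emphasis added]''
\end{quote}
--California Labor Code, Section 1197.5(b)
\end{flushright}

An ``equal pay for similar work'' (EPSW) law compares wages across protected groups, but not within them. A firm that hires from several groups must therefore pay all similar workers one wage, while a firm that hires from a single group may pay as it likes. \citet{GKP}, henceforth GKP, work out what this implies for two firms that compete for two groups. For generic productivity distributions, each firm employs exactly one group. There is then a continuum of core outcomes, and in all but one of them the wage gap moves toward the larger group.

These results leave two questions open. The first concerns size: how much of a group's pay can the law transfer to firms? The second concerns scope. A law that covers race and ethnicity protects many groups, and their number has no reason to equal the number of employers. Do the predictions survive when the two numbers differ?

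We answer both questions in GKP's static model with $n\ge2$ firms and $m\ge2$ groups. We first characterize the core for all $n$ and $m$. Some groups have a firm to themselves. The others share a \emph{ladder} of firms, each of which pays one wage to an interval of productivities. One formula gives every group's wage loss in every core outcome.

When $n=m$, GKP's predictions hold in a stronger form. The wage gap moves toward the larger of any two groups in every core outcome with positive profit, with no genericity assumption. For \emph{every} profile of productivity distributions, segregation is complete at almost all group sizes. With two groups it can fail at exactly one ratio of sizes, which we identify.

We then determine the size of the effect. When $n=m$, each group loses the same total amount, and the possible amounts form an interval whose endpoint we give by a variational formula. The endpoint is at least $me^{1-m}$ times the smallest of the groups' wage bills, and no larger constant is valid. In GKP's market, therefore, whatever the productivity distributions, some core outcome takes $2/e\approx73.6\%$ of the wages of the group with the smaller wage bill.

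One might hope that the same conclusions hold for all $n$ and $m$. We show that they do not. When $n>m$, competition removes the wage effect. When $n<m$, the law can desegregate every firm and close the wage gap in favor of the smallest group. Moreover, for every $n<m$ and all group sizes, the core is empty on an open set of productivity distributions. The core is thus nonempty in every market if and only if $n\ge m$.

\subsection*{Related Literature}

The closest work is GKP, whose Propositions 2 and 3 we strengthen. The model, the equal profit condition, and the idea of reading the wage gap from that condition are theirs. A ladder with two rungs appears in the proof of their Proposition 2, together with a necessary condition for it to lie in the core. Our argument for genericity in distributions adapts theirs.\footnote{The 2023 working paper version of GKP also studies a law that binds regardless of group identity, so that each firm pays one wage. To our recollection it contains a limiting result for very large majorities as well. We claim no novelty for these ideas, or for the Bertrand reasoning behind the case $n>m$.} \citet{KPH} study a different reading of equal pay, under which wages must be monotone in productivity, and find that profits are competed away.

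Our emptiness result relates to matching with transfers. \citet{KC} prove that the core is nonempty under gross substitutes, and \citet{KSY} ask which hiring constraints preserve that condition. \citet{BL} and \citet{ST} study firms that cannot tailor wages to individual workers. Under EPSW a firm chooses between a restriction on its wages and a restriction on its workforce, and in our example no combination of these choices is stable.

The constant $me^{1-m}$ comes from a wage distribution that leaves a poacher indifferent over a range of offers. This is the unit-elastic distribution, familiar from monopoly pricing, that produces the constant $1/e$ in \citet{CS}. We borrow the device and apply it to the share of her productivity that a worker is paid.

\section{Static Model}

\subsection{Model Description}

There are $n\ge2$ firms and a set $G$ of $m\ge2$ groups. Group $g$ is a continuum of workers of mass $\beta_g>0$, whose productivities $v\in[0,1]$ have distribution $F_g$. We write $\mu_g:=\beta_gF_g$ for the corresponding measure, $\mu_P:=\sum_{g\in P}\mu_g$ for $P\subseteq G$, and
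\[
T_g:=\beta_g\E_g[v],\qquad T:=\min_{g\in G}T_g .
\]
A \emph{market} $(\beta_g,F_g)_{g\in G}$ is \emph{regular} if each $F_g$ has a density bounded away from zero and infinity. This is GKP's assumption, and all of our propositions concern regular markets. Other markets appear as limits in the proofs. Distributions carry the weak-$^*$ topology, in which the regular ones are dense. Statements about workers hold up to null sets.

An \emph{outcome} gives each worker an employer and a payoff $u\ge0$. Formally, it consists of Borel measures $\gamma_g^i$ over pairs $(v,u)$, for $g\in G$ and $i=0,1,\dots,n$, such that $\gamma_g:=\sum_i\gamma_g^i$ has $v$-marginal $\mu_g$. The measure $\gamma_g^0$ describes the unemployed, who have $u=0$. Firm $i$'s profit and group $g$'s average wage are
\[
\pi_i:=\sum_{g}\int(v-u)\,d\gamma_g^i,\qquad AW_g:=\frac1{\beta_g}\int u\,d\gamma_g .
\]
A firm is \emph{segregated} if it employs members of at most one group, and \emph{desegregated} otherwise. EPSW requires a desegregated firm to pay all of its workers the same wage. An outcome is \emph{completely segregated} if each group is the entire workforce of one firm.

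A firm \emph{blocks} an outcome if it can raise its profit by choosing a new workforce and new wages that comply with EPSW. Each chosen worker must receive at least her current payoff, and strictly more if she now works for another firm. A \emph{core outcome} is one that complies with EPSW and that no firm blocks.

\begin{remark}\rm
GKP's model has $n=m=2$, $\beta_A=\beta$, and $\beta_B=1$. They also require a firm to pay the same wage to workers of the same type $(g,v)$. Appendix \ref{app:type} shows that all of our propositions hold with this requirement as well.
\end{remark}

A blocking firm can either specialize in one group or post one wage. The profits available from these two options are
\[
S_g:=\int(v-u)^+\,d\gamma_g,\qquad U(w):=\sum_g\int\mathbf 1\{u\le w\}\,(v-w)^+\,d\gamma_g .
\]
Let $Z$ denote the total productivity of the unemployed.

\begin{lemma}\label{lem:core}
In any market, an outcome that complies with EPSW is a core outcome if and only if $u\le v$ for all workers, all firms earn the same profit $\pi$, and
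\[
S_g\le\pi\ \text{ for all }g\in G,\qquad U(w)\le\pi\ \text{ for all }w\ge0 .
\]
In a core outcome:
\begin{enumerate}
\item[(a)] $n\pi+Z=\sum_gS_g$.
\item[(b)] If a segregated firm employs members of $g$, then $S_g=\pi$, and every member of $g$ outside that firm has $u=v$.
\item[(c)] A firm that pays the single wage $w$ employs every worker with $u\le w<v$.
\end{enumerate}
\end{lemma}

\subsection{Results}

\subsubsection{Core without EPSW}

Without the law, any firm can obtain arbitrarily close to $\sum_gS_g$ by blocking, while all firms together earn at most this amount. Since $n\ge2$, every worker is paid her productivity in the core, as in GKP's Proposition 1. Group $g$'s wage bill is then $T_g$. We measure the effect of EPSW on group $g$ by its \emph{loss} per worker,
\[
L_g:=\E_g[v]-AW_g ,
\]
which equals $S_g/\beta_g$ in a core outcome. The law raises the wage gap $AW_g-AW_h$ by $L_h-L_g$.

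\subsubsection{Core with EPSW}

A \emph{ladder} with $k\ge0$ rungs is a list $W$ of wages $0\le w_1<\dots<w_k<1$. We set $w_{k+1}:=1$. Let $\lfloor v\rfloor$ be the highest of $w_1,\dots,w_k$ that does not exceed $v$, or zero if there is none. For $w<1$, let $\lceil w\rceil$ be the lowest of $w_1,\dots,w_{k+1}$ that exceeds $w$. If every member of $g$ received $\lfloor v\rfloor$, the group's loss would be
\[
\ell_g(W):=\E_g\big[v-\lfloor v\rfloor\big].
\]

\begin{proposition}\label{prop:char}
Fix any $n$, any $m$, and a regular market.
\begin{enumerate}
\item The core outcomes with zero profit are those in which every worker is employed by a segregated firm at a wage equal to her productivity. They exist if and only if $n\ge m$.
\item An outcome is a core outcome with profit $\pi>0$ if and only if there are a set $D\subseteq G$, with complement $P$, and a ladder $W$ with $k=n-|D|$ rungs such that:
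\begin{enumerate}
\item[(i)] Each group in $D$ is the entire workforce of one firm, which pays wages $u\le v$ and earns $\pi$.
\item[(ii)] The other $k$ firms are desegregated. The $j$th pays $w_j$, employs exactly those members of groups in $P$ with $v\in[w_j,w_{j+1})$, and earns $\pi$.
\item[(iii)] $\beta_g\ell_g(W)\le\pi$ for all $g\in P$, and for all $w\in[0,1)$,
\[
\int_w^{\lceil w\rceil}(v-w)\,d\mu_P+\sum_{g\in D}\int\mathbf 1\{u\le w\}(v-w)^+\,d\gamma_g\le\pi .
\]
\end{enumerate}
\item In any core outcome with profit $\pi>0$, every group $g$ has
\begin{equation}\label{eq:loss}
L_g=\min\{\pi/\beta_g,\ \ell_g(W)\}.
\end{equation}
\end{enumerate}
\end{proposition}

The two terms in \eqref{eq:loss} are the two protections that a group has. Its total loss cannot exceed $\pi$, or some firm would specialize in it. Its members cannot fall below the ladder, or a desegregated firm would hire them. Only the first protection grows with the size of the group. It follows that, for all $n$ and $m$, the larger of two groups with the \emph{same} productivity distribution loses weakly less per worker. To compare groups with different distributions, we need to know which term binds. This depends on how $n$ compares with $m$.

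\subsubsection{At Least as Many Firms as Groups}

\begin{proposition}\label{prop:seg}
Consider regular markets.
\begin{enumerate}
\item Let $n>m$. In every core outcome, all firms are segregated and all workers are paid their productivity.
\item Let $n=m$. Every core outcome has full employment. Call a market \emph{exceptional} if some core outcome is not completely segregated. For any fixed distributions, the exceptional size vectors lie in a closed set of Lebesgue measure zero. For any fixed sizes, the exceptional distributions lie in a closed, nowhere dense set.
\item Let $n=m=2$ and $G=\{A,B\}$. There is a unique $z\in(0,1)$ with
\[
\int_0^zv\,dF_A\int_0^zv\,dF_B=\int_z^1(v-z)\,dF_A\int_z^1(v-z)\,dF_B ,
\]
and the market is exceptional if and only if
\[
\frac{\beta_A}{\beta_B}=\frac{\int_z^1(v-z)\,dF_B}{\int_0^zv\,dF_A}.
\]
\end{enumerate}
\end{proposition}

For $n=m=2$, the last sentence of Part 2 is GKP's Proposition 2, and Part 3 replaces it with an exact condition. Part 1 shows that a third firm removes the wage effect from GKP's static model. To obtain a wage effect with many firms, one needs a further ingredient, such as the frictions of their search model.

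We turn to wages. For weights $\lambda\in\mathbb R_+^G$ and a continuous function $\nu:[0,1]\to\mathbb R_+$, define
\[
R(\lambda,\nu):=\sum_g\int\max_{0\le u\le v}\Big\{\lambda_g(v-u)-\int_u^v(v-w)\nu(w)\,dw\Big\}\,d\mu_g(v).
\]

\begin{proposition}\label{prop:wage}
Let $n=m$ and fix a regular market.
\begin{enumerate}
\item In every core outcome, $L_g=\pi/\beta_g$ for all $g$. Hence EPSW raises the wage gap $AW_g-AW_h$ by $\pi(1/\beta_h-1/\beta_g)$, and group $g$ loses the share $\pi/T_g$ of its wages.
\item The set of core profits is the interval $[0,\bar\pi]$, where
\begin{equation}\label{eq:dual}
\bar\pi=\inf\Big\{R(\lambda,\nu)\ :\ \sum_g\lambda_g-\int_0^1\nu(w)\,dw=1\Big\}.
\end{equation}
Each of these profits arises in a completely segregated core outcome.
\item We have
\begin{equation}\label{eq:bounds}
me^{1-m}\,T\ \le\ \bar\pi\ \le\ T .
\end{equation}
Both constants are optimal: for any fixed sizes, as the regular distributions vary, $\bar\pi/T$ has infimum $me^{1-m}$ and supremum $1$.
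\end{enumerate}
\end{proposition}

GKP establish their Proposition 3 for segregated outcomes. Part 1 covers all core outcomes, including those of exceptional markets. It also shows that their condition for the wage \emph{ratio} to move toward group $A$, namely $T_A>T_B$, is necessary as well as sufficient when $\pi>0$.

Parts 2 and 3 give the size of the effect. In GKP's market, the possible increases in the wage gap are exactly the numbers between $0$ and $(1-1/\beta)\bar\pi$, and
\[
\bar\pi\ \ge\ \frac2e\,\min\{\beta\E_A[v],\ \E_B[v]\}.
\]
If the majority has the larger wage bill, the outcome that firms like best therefore leaves the minority at most $1-2/e\approx26.4\%$ of its former wages.

The lower bound holds because wage dispersion protects a firm from poaching. A specialized firm profits from all of its workers. A rival that posts one wage attracts only the workers paid less, and must raise all of them to that wage. If the share of productivity that workers receive follows a unit-elastic distribution, every posted wage captures only a limited part of the firm's profit, whatever the distribution of productivity.

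\subsubsection{More Groups than Firms}

\begin{proposition}\label{prop:few}
Let $n<m$ and fix any group sizes.
\begin{enumerate}
\item In a regular market, every core outcome has positive profit.
\item There is a nonempty open set of regular distributions for which the core is empty.
\item Fix any group $h$. There is a nonempty open set of regular distributions for which some core outcome has full employment, only desegregated firms, and $L_h<L_g$ for all $g\ne h$. For some of these distributions, $h$ has the strictly lowest average wage without EPSW, and all average wages are equal in this outcome.
\end{enumerate}
\end{proposition}

Taking $h$ to be the smallest group, Part 3 describes a core outcome in which the law does what it was meant to do. Part 2 shows that the market may have no stable outcome at all.

The example behind Part 2 has two firms and three groups. Groups $A$ and $B$ have workers of both high and low productivity, while group $C$ has only the former. If both firms desegregate, $A$ supplies more than half of total profit, and a firm blocks by specializing in it. If both firms segregate, one group is unemployed, which makes posting a single wage too attractive. If just one firm segregates, profit must be high enough to deter specialization in the groups it leaves behind. But the segregated firm cannot earn that much without being poached.

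\section{Conclusion}

In the frictionless model, the effect of EPSW depends on how the number of firms compares with the number of protected groups. With more firms, the law segregates workers and leaves their pay unchanged. With equal numbers, it takes the same total amount from every group, which favors larger groups, and \eqref{eq:bounds} gives optimal bounds on how large that amount can be. With more groups, neither the direction of the effect nor the existence of a core outcome is assured.

Our results concern the static model only. Also, when $n<m$, Proposition \ref{prop:char} describes the core of any given market, but we have no simpler test of whether it is empty. It would be useful to know how markets with an empty core behave under search frictions.

\appendix
\section*{Supplemental Appendix}

Appendix \ref{app:proofs} contains the proofs. Appendix \ref{app:type} treats the requirement that workers of the same type be paid alike.

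\setcounter{equation}{0}\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{lemma}{0}\renewcommand{\thelemma}{A\arabic{lemma}}

\section{Proofs}\label{app:proofs}

Throughout, $\bar\beta:=\sum_g\beta_g$, $K:=\{(v,u):0\le u\le v\le1\}$, and $\delta_x$ is the unit mass at $x$.

\subsection*{Proof of Lemma \ref{lem:core}}

A firm that pays some workers more than their productivity blocks by dismissing them. So assume $u\le v$, and let $\Pi:=\max\{\max_gS_g,\ \sup_wU(w)\}$.

A proposal that hires only from $g$ earns at most $S_g$, and a proposal with the single wage $w$ earns at most $U(w)$. Every compliant proposal, including the firm's current one, therefore earns at most $\Pi$. Conversely, let $\varepsilon>0$. Any firm can earn at least $S_g-\varepsilon\bar\beta$ by hiring the members of $g$ with $u<v$ at wages $u+\varepsilon$. It can earn at least $U(w)-\varepsilon\bar\beta$ by hiring all workers with $u\le w<v$ at the wage $w+\varepsilon$. Hence no firm blocks if and only if $\pi_i=\Pi$ for all $i$, which is the stated condition.

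Part (a) follows by summing $v-u$ over all workers. For (b), the firm's profit is at most $S_g\le\pi$, with equality only if no other member of $g$ has $u<v$. For (c), the firm's profit is at most $U(w)\le\pi$, with equality only if it employs every worker with $u\le w<v$. \qed

\subsection*{Preliminary Lemmas}

\begin{lemma}\label{lem:closed}
Fix $n$ and $G$, and suppose $\mu_g^t\to\mu_g$ weakly for each $g$. Any sequence of core outcomes of the markets $(\mu_g^t)$ has a subsequence that converges, together with its profits, to a core outcome of the market $(\mu_g)$.
\end{lemma}

\begin{proof}
All the measures live on the compact set $K$ and have bounded mass. Pass to a subsequence along which they converge weakly, and along which each firm either always hires only from one fixed group or always pays a single wage, with these wages converging. The limit is an outcome that complies with EPSW. Profits and the $S_g$ converge, so all firms earn some $\pi$ and $S_g\le\pi$.

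The function $\mathbf 1\{u<w'\}(v-w')^+$ is lower semicontinuous, so its integral over all workers is at most $\pi$ in the limit outcome. For $w'>w$, this integral is at least $U(w)-(w'-w)\bar\beta$. Letting $w'\downarrow w$ gives $U(w)\le\pi$, and Lemma \ref{lem:core} applies.
\end{proof}

Call a ladder \emph{balanced} for a measure $\mu$ if $w_1=0$ and the rung profits $r_j:=\int_{w_j}^{w_{j+1}}(v-w_j)\,d\mu$, $j=1,\dots,k$, are equal.

\begin{lemma}\label{lem:ladder}
Let $k\ge2$. Each measure on $[0,1]$ with a density bounded away from zero and infinity has a unique balanced ladder with $k$ rungs. The ladder depends continuously on the measure within this class.
\end{lemma}

\begin{proof}
The profit $r_j$ is continuous, strictly decreasing in $w_j$, and strictly increasing in $w_{j+1}$. Maximize $\min_jr_j$ over $0=w_1\le\dots\le w_k\le1$, and choose a maximizer at which the fewest rungs attain the minimum. The minimum is positive. If the $r_j$ are not all equal, a rung that attains the minimum is adjacent to one that does not. Moving their common endpoint slightly lifts both above the minimum, which contradicts our choice. This proves existence.

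Let $W$ and $W'$ be balanced, with rung profits $\pi\le\pi'$. Downward induction from $w_{k+1}=w'_{k+1}$ gives $w_j'\le w_j$ for all $j\le k$, strictly so if $\pi<\pi'$. Since $w_1=w_1'$, we have $\pi=\pi'$, and by symmetry $W=W'$.

Finally, let $\mu^t\to\mu$ within the class. Because $\mu$ has no atoms, any limit point of the balanced ladders has equal rung profits under $\mu$. Some rung has positive length, so these profits are positive. The limit point is thus the balanced ladder for $\mu$.
\end{proof}

\begin{lemma}\label{lem:atom}
Consider a core outcome with profit $\pi$ in a market where a mass $M$ of workers has $v=1$. Let $H$ be the total of $1-u$ over these workers. If all of them have $u\ge y$, where $y\in[0,1]$, then
\[
H\le\int_0^{1-y}\min\{M,\pi/x\}\,dx .
\]
In particular, $H\le c\pi+Me^{-c}$ for every $c\ge0$.
\end{lemma}

\begin{proof}
Let $N(w)\le M$ be the mass of these workers with $u\le w$. Then $H=\int_y^1N(w)\,dw$ and $(1-w)N(w)\le U(w)\le\pi$. Substituting $x=1-w$ gives the first claim. For the second, take $y=0$ and split the integral at $x=e^{-c}$.
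\end{proof}

\subsection*{Proof of Proposition \ref{prop:char}}

\noindent\textbf{Proof of Part 1:} If $\pi=0$, then every $S_g$ is zero, so $u=v$ for all workers. The workers whose productivity equals zero or one of finitely many wages form a null set. Hence nobody is unemployed and no firm is desegregated. Conversely, such an outcome has $S_g=U(w)=0$ and is in the core. It exists exactly when each group can be given a firm of its own. \qed

\medskip\noindent\textbf{Proof of Part 2:} Take a core outcome with $\pi>0$, so that every firm has workers. Suppose a segregated firm employs members of $g$. By Lemma \ref{lem:core}(b), all other members of $g$ have $u=v$. As in Part 1, they are neither unemployed nor at desegregated firms. Nor are they at a second segregated firm, which would earn zero. The firm therefore employs all of $g$. Letting $D$ be the set of such groups, we obtain (i).

The other $k=n-|D|$ firms are desegregated and hire only from $P$. Their wages are below one because $\pi>0$. The wages are distinct, since by Lemma \ref{lem:core}(c) two firms cannot both make a profit at the same wage. Order them as $w_1<\dots<w_k$. A member of a group in $P$ has a payoff in $\{0,w_1,\dots,w_k\}$ that is at most $v$. If $v\in(w_j,w_{j+1})$, she thus has $u\le w_j<v$, and the $j$th firm employs her by Lemma \ref{lem:core}(c). If $v<w_1$, she is unemployed. This gives (ii).

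In any outcome that satisfies (i) and (ii), we have $S_g=\pi$ for $g\in D$ and $S_g=\beta_g\ell_g(W)$ for $g\in P$. Also, $U(w)$ is the left side of the display in (iii) for $w<1$, and is zero for $w\ge1$. By Lemma \ref{lem:core}, such an outcome is in the core if and only if (iii) holds. \qed

\medskip\noindent\textbf{Proof of Part 3:} For $g\in P$, we have $L_g=\ell_g(W)\le\pi/\beta_g$. For $g\in D$, we have $L_g=\pi/\beta_g$. By Lemma \ref{lem:core}(c), no member of such a group has $u\le w_j<v$ for any $j\le k$. Hence $u\ge\lfloor v\rfloor$, and $L_g\le\ell_g(W)$. \qed

\subsection*{Proof of Proposition \ref{prop:seg}}

By Lemma \ref{lem:core}, every core outcome satisfies
\begin{equation}\label{eq:count}
n\pi+Z=\sum_gS_g\le m\pi .
\end{equation}

\noindent\textbf{Proof of Part 1:} If $n>m$, then \eqref{eq:count} gives $\pi=0$, and Part 1 of Proposition \ref{prop:char} applies. \qed

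\medskip\noindent\textbf{Proof of Part 2:} If $n=m$, then \eqref{eq:count} gives $Z=0$ and $S_g=\pi$ for all $g$. In particular, employment is full. We treat the exceptional markets in three steps.

\medskip\noindent\textbf{Step 1:} We find a necessary condition. By Proposition \ref{prop:char}, a core outcome that is not completely segregated has $\pi>0$ and $k\ge1$. Then $|P|=m-|D|=k$, and $k\ge2$ because a desegregated firm employs at least two groups. Full employment requires $w_1=0$. So $W$ is the balanced ladder for $\mu_P$ with $|P|$ rungs, and
\begin{equation}\label{eq:XP}
\beta_g\ell_g(W)=\pi\quad\text{for all }g\in P ,
\end{equation}
where $\pi$ is the common rung profit. For each $P$ with $|P|\ge2$, let $X_P$ be the set of regular markets whose balanced ladder satisfies \eqref{eq:XP}. By Lemma \ref{lem:ladder}, $X_P$ is closed, both in sizes and in distributions. There are finitely many $P$, so it suffices to treat each $X_P$ separately.

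\medskip\noindent\textbf{Step 2:} Fix the distributions. Identify ladders that start at zero with points of $\Omega:=\{0<w_2<\dots<w_k<1\}\subset\mathbb R^{k-1}$. Let $x_{gj}(W):=\int_{w_j}^{w_{j+1}}(v-w_j)\,dF_g$, so that $\ell_g=\sum_jx_{gj}$. In a market in $X_P$, the first rung earns $\sum_{g\in P}\beta_gx_{g1}=\pi$. By \eqref{eq:XP}, its ladder lies in
\[
\Omega_0:=\Big\{W\in\Omega:\ \sum_{g\in P}\frac{x_{g1}(W)}{\ell_g(W)}=1\Big\},
\]
a set that does not depend on the sizes. Raising $w_2$ alone raises $x_{g1}$, lowers $x_{g2}$, and leaves the other $x_{gj}$ fixed. It therefore strictly raises every ratio in the sum. The relatively closed set $\Omega_0$ thus meets each line parallel to the $w_2$-axis at most once, and it is null by Fubini's theorem.

By \eqref{eq:XP}, the vector $(\beta_g)_{g\in P}$ lies in the image of the null set $(0,\infty)\times\Omega_0\subset\mathbb R^k$ under the map $(\pi,W)\mapsto(\pi/\ell_g(W))_{g\in P}\in\mathbb R^k$. This map is locally Lipschitz because the densities are bounded, so the image is null.

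\medskip\noindent\textbf{Step 3:} Fix the sizes, and take a market in $X_P$ and distinct $g,h\in P$. Choose disjoint intervals $I$ and $I'$ of equal length inside $(0,w_2)$, with $I'$ to the right of $I$. Add $\varepsilon(\mathbf 1_{I'}-\mathbf 1_I)$ to the density of $\mu_g$, and subtract it from the density of $\mu_h$. For small $\varepsilon>0$, the new market is regular and has the same sizes and the same $\mu_P$. It therefore has the same balanced ladder and rung profit. But $\ell_g(W)$ has increased, so \eqref{eq:XP} fails. Hence $X_P$ has empty interior. \qed

\medskip\noindent\textbf{Proof of Part 3:} By Step 1, an exceptional market lies in $X_G$. Conversely, in a market in $X_G$, the balanced ladder satisfies Part 2 of Proposition \ref{prop:char} with $D=\emptyset$. Write the ladder as $(0,z)$, and let $a_j(z):=x_{Aj}$ and $b_j(z):=x_{Bj}$. The market lies in $X_G$ if and only if, for some $z\in(0,1)$,
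\[
\beta_Aa_1+\beta_Bb_1=\beta_Aa_2+\beta_Bb_2\quad\text{and}\quad\beta_A(a_1+a_2)=\beta_B(b_1+b_2).
\]
These equations are equivalent to $\beta_Aa_1=\beta_Bb_2$ and $\beta_Aa_2=\beta_Bb_1$, and hence to $a_1b_1=a_2b_2$ and $\beta_A/\beta_B=b_2/a_1$. As $z$ runs over $[0,1]$, the product $a_1b_1$ rises strictly from zero and $a_2b_2$ falls strictly to zero. They are therefore equal at exactly one point. \qed

\subsection*{Proof of Proposition \ref{prop:wage}}

\noindent\textbf{Proof of Part 1:} By \eqref{eq:count}, $\beta_gL_g=S_g=\pi$ for all $g$. The other claims follow directly. \qed

\medskip\noindent\textbf{Proof of Part 2:} Let $\Gamma$ be the set of profiles $(\gamma_g)_{g\in G}$ of measures on $K$ with $v$-marginals $\mu_g$. It is convex and weakly compact. Call $\pi\ge0$ \emph{feasible} if some element of $\Gamma$ has $S_g\ge\pi$ for all $g$ and $U(w)\le\pi$ for all $w$. Every core profit is feasible, by Part 1 and Lemma \ref{lem:core}.

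Conversely, let $\pi>0$ be feasible and let $0\le\pi'\le\pi$. In each group $g$, leave a fraction $\pi'/S_g\le\pi'/\pi$ of the workers as they are, and pay the rest their productivity. The new profile has $S_g=\pi'$ and $U\le\pi'$. Giving each group its own firm yields a completely segregated core outcome with profit $\pi'$. The core profits thus coincide with the feasible numbers, and they form an interval containing zero. The interval is bounded because $S_g\le T_g$, and closed by Lemma \ref{lem:closed}. Call it $[0,\bar\pi]$.

It remains to prove \eqref{eq:dual}. By Fubini's theorem,
\[
\int_0^1\nu(w)U(w)\,dw=\sum_g\int\Big(\int_u^v(v-w)\nu(w)\,dw\Big)d\gamma_g ,
\]
which is affine and continuous on $\Gamma$. Choosing for each $(g,v)$ the smallest maximizing $u$ shows that
\[
R(\lambda,\nu)=\max_\Gamma\Big\{\sum_g\lambda_gS_g-\int_0^1\nu U\Big\}\ \ge\ 0 .
\]
Since $\bar\pi$ is feasible, $R(\lambda,\nu)\ge\bar\pi\,(\sum_g\lambda_g-\int\nu)$. The infimum in \eqref{eq:dual} is therefore at least $\bar\pi$.

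Now let $\pi>\bar\pi$. Consider the inequalities $S_g-\pi\ge0$ for all $g$, and $\int\nu\,(\pi-U)\ge0$ for all continuous $\nu\ge0$. The latter imply $U\le\pi$ almost everywhere on $[0,1]$. They then imply it everywhere, because $U(1)=0$ and $U(w')\ge U(w)-(w'-w)\bar\beta$ for $w'>w$. Since $\pi$ is not feasible, the inequalities have no common solution in $\Gamma$. By compactness, some finite subfamily has none.

The left sides of this subfamily map $\Gamma$ onto a compact convex set that is disjoint from the nonnegative orthant. Strict separation gives a nonnegative combination of them that is negative on all of $\Gamma$. In other words,
\[
R(\lambda,\nu)<\pi\Big(\sum_g\lambda_g-\int\nu\Big)
\]
for some $(\lambda,\nu)$. Since $R\ge0$, the factor in parentheses is positive. Dividing $(\lambda,\nu)$ by it shows that the infimum is below $\pi$. \qed

\medskip\noindent\textbf{Proof of Part 3:} The upper bound holds because $\pi=S_g\le T_g$ for all $g$. The rest of the proof has three steps.

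\medskip\noindent\textbf{Step 1:} We show that $\pi>0$ is feasible whenever there are $p_g\in(0,1]$ with
\begin{equation}\label{eq:suff}
\sum_gp_g\le1\quad\text{and}\quad\pi\,p_g\,e^{1/p_g-1}\le T_g\ \text{ for all }g .
\end{equation}
Taking $p_g=1/m$ then gives the lower bound in \eqref{eq:bounds}.

Let $c_g:=e^{1-1/p_g}\le1$ and $q_g:=\pi p_g/(c_gT_g)\le1$. Pay each member of $g$ the wage $u=\theta v$, where $\theta$ is independent of $v$. With probability $1-q_g$, let $\theta=1$. With probability $q_g$, draw $\theta$ from the distribution function $\Phi_g(t):=\min\{1,\ c_g/(1-t)\}$ on $[0,1)$. Then
\[
S_g=q_gT_g\int_0^1\Phi_g(t)\,dt=q_gT_g\,c_g\Big(1+\ln\frac1{c_g}\Big)=\frac{q_gT_gc_g}{p_g}=\pi .
\]
For $w<v$, a worker of productivity $v$ has $u\le w$ with probability $q_g\Phi_g(w/v)\le q_gc_g\,v/(v-w)$. Therefore
\[
U(w)\le\sum_gq_gc_g\int v\,d\mu_g=\pi\sum_gp_g\le\pi .
\]

\noindent\textbf{Step 2:} We show that the lower constant is optimal. Let $b:=\min_g\beta_g$, and consider the market with $\mu_g=b\,\delta_1+(\beta_g-b)\delta_0$, in which $T=b$. In any core outcome, Lemma \ref{lem:core}(a) and Lemma \ref{lem:atom} with $c=m-1$ give
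\[
m\pi\le\sum_gS_g=H\le(m-1)\pi+mb\,e^{1-m}.
\]
So $\pi\le me^{1-m}b$. Take regular markets with the same sizes that converge to this one. Along the sequence, $T\to b$, and $\limsup\bar\pi\le me^{1-m}b$ by Lemma \ref{lem:closed}.

\medskip\noindent\textbf{Step 3:} We show that the upper constant is optimal. Fix a group $h$ and $\eta\in(0,1/m)$. Set $p_h:=1-(m-1)\eta$, and $p_g:=\eta$ for $g\ne h$. Let the other groups be uniformly distributed, and let $F_h$ be regular and close to $\delta_0$. Once $T_h$ is small enough, $T=T_h$ and \eqref{eq:suff} holds with $\pi=T\,e^{1-1/p_h}/p_h$. The ratio $\pi/T$ tends to one as $\eta\to0$. \qed

\subsection*{Proof of Proposition \ref{prop:few}}

\noindent\textbf{Proof of Part 1:} This follows from Part 1 of Proposition \ref{prop:char}. \qed

\medskip\noindent\textbf{Proof of Part 2:} We construct a market with an empty core for $(n,m)=(2,3)$, extend it to $m=n+1$, and then obtain the general statement.

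\medskip\noindent\textbf{Step 1:} Let $n=2$. Let $\rho$ be the uniform distribution on $[0,1/100]$, whose mean is $\epsilon:=1/200$, and set
\[
\mu_A=3\delta_1+3\rho,\qquad\mu_B=3\delta_1+2\rho,\qquad\mu_C=\delta_1 .
\]
Call a worker \emph{high} if $v=1$, and \emph{low} otherwise. High workers have mass $7$, and low workers have total productivity $5\epsilon=0.025$. Suppose there is a core outcome. With $H$ as in Lemma \ref{lem:atom}, Lemma \ref{lem:core}(a) gives
\begin{equation}\label{eq:ex}
2\pi+Z\le H+5\epsilon .
\end{equation}

We must have $\pi>0$. Otherwise $u=v$ for all workers. The low workers of $A$ and of $B$ then receive a continuum of wages, so each of these groups needs a segregated firm. This leaves $C$ unemployed, contrary to $u=v$. We now rule out three exhaustive cases.

First, suppose that both firms are segregated. Some group is then wholly unemployed, so $Z\ge1$. By \eqref{eq:ex} and Lemma \ref{lem:atom} with $c=2$,
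\[
1\le7e^{-2}+5\epsilon<0.95+0.025 ,
\]
a contradiction.

Second, suppose that both firms are desegregated, with wages $w_1\le w_2$. Since $\pi>0$, we have $w_2<1$. By Lemma \ref{lem:core}(c), firm 2 employs all high workers. Firm 1 employs only low workers, so $7(1-w_2)\le\pi\le5\epsilon$. Thus $w_2>1/100$, and firm 2 employs no low workers. By Lemma \ref{lem:core}(c) again, firm 1 employs all low workers with $v>w_1$. Group $A$ therefore supplies $3/7$ of firm 2's profit and $3/5$ of firm 1's. Hence $S_A\ge\frac{36}{35}\pi>\pi$, a contradiction.

Third, suppose that one firm is segregated and employs members of $g$, while the other is desegregated and pays $y<1$. The high workers outside $g$ have mass at least $4$ and payoffs of at most $y$. By Lemma \ref{lem:core}(c), the desegregated firm employs them all, so $1-y\le\pi/4$. By the same lemma, no high worker has $u<y$. Lemma \ref{lem:atom} now gives
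\[
H\le\int_0^{\pi/4}\min\{7,\pi/x\}\,dx=\pi\Big(1+\ln\frac74\Big)<1.56\,\pi ,
\]
and \eqref{eq:ex} becomes
\begin{equation}\label{eq:ex2}
0.44\,\pi\le5\epsilon-Z .
\end{equation}
In particular, $\pi<0.06$ and $y>0.98$, so all low workers outside $g$ are unemployed. If $g=C$, then $Z\ge5\epsilon$, and \eqref{eq:ex2} contradicts $\pi>0$. So $g$ is $A$ or $B$. Let $h$ be the other of these two groups. Its low workers have total productivity at least $2\epsilon$, so \eqref{eq:ex2} gives $0.44\,\pi\le3\epsilon$.

By Lemma \ref{lem:core}(b), the desegregated firm earns nothing from $g$. Its profit comes from the high workers of $h$ and $C$, in the proportion $3:1$. Hence $\frac34\pi+2\epsilon\le S_h\le\pi$, which gives $\pi\ge8\epsilon$. But then $0.44\,\pi\ge3.52\,\epsilon>3\epsilon$, a contradiction.

\medskip\noindent\textbf{Step 2:} For $n>2$, add to this market $n-2$ \emph{large} groups, each uniformly distributed on $[0,1]$ with mass $8(n+1)$. Suppose there is a core outcome. By Lemma \ref{lem:core},
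\[
n\pi\le(n-2)\pi+T_A+T_B+T_C ,
\]
so $\pi<4$. Suppose some large group $g$ has no members at any segregated firm. Its members' payoffs then lie in a set of at most $n+1$ values that includes zero. These values cut $[0,1]$ into at most $n+1$ intervals, of lengths $s_j$. Since $u\le v$,
\[
S_g\ge8(n+1)\sum_j\frac{s_j^2}{2}\ge4>\pi ,
\]
a contradiction. So we can choose, for each large group, a segregated firm that employs some of its members. By Lemma \ref{lem:core}(b), the two remaining firms earn nothing from the large groups.

Delete the large groups and the chosen firms. The remaining firms still comply with EPSW and earn $\pi$. The values $S_A$, $S_B$, $S_C$ are unchanged, and $U$ does not rise. By Lemma \ref{lem:core}, we obtain a core outcome of the market in Step 1, which is impossible.

\medskip\noindent\textbf{Step 3:} We now have a market with $n$ firms, $n+1$ groups, and an empty core. Multiply all of its measures by a constant small enough that each group has mass below its prescribed size $\beta_g$. Put the missing mass of each group at $v=0$, and add $m-n-1$ groups with all of their mass at $v=0$. Workers with $v=0$ have $u=0$ in a core outcome, and they contribute nothing to profits, $S_g$, or $U$. Deleting them and rescaling would turn a core outcome of the new market into one of the old market. So the new market has an empty core.

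By Lemma \ref{lem:closed}, the core is empty throughout some neighborhood of these distributions. The regular distributions in the neighborhood form the required set. \qed

\medskip\noindent\textbf{Proof of Part 3:} Choose $\eta>0$ so small that $d_g:=\eta/\beta_g<1/n$ for all $g\ne h$. Then choose $d_h>0$ with $\beta_hd_h<\eta$ and $d_h<d_g$ for all $g\ne h$. Let $w_j:=(j-1)/n$ for $j=1,\dots,n$. Let $F_g$ put mass $1/n$ on each interval $[w_j,w_{j+1})$, with a truncated exponential density under which $v-w_j$ has conditional mean $d_g$. This market is regular, and $\ell_g(W)=d_g$.

The ladder $W$ is balanced for $\mu_G$. Because $m-1\ge n$, its rung profit satisfies
\[
\pi=\frac1n\sum_g\beta_gd_g>\frac{m-1}{n}\,\eta\ge\eta\ge\beta_g\ell_g(W)\quad\text{for all }g .
\]
Since $w_1=0$, we also have $\int_w^{\lceil w\rceil}(v-w)\,d\mu_G\le\pi$ for all $w\in[0,1)$. By Proposition \ref{prop:char} with $D=\emptyset$, the ladder defines a core outcome with full employment and only desegregated firms. Every group's average wage is $(n-1)/(2n)$. Without EPSW it is $(n-1)/(2n)+d_g$, which is strictly lowest for $h$.

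The inequalities $\beta_g\ell_g(W)<\pi$ and, for $g\ne h$, $\ell_h(W)<\ell_g(W)$ are strict. By Lemma \ref{lem:ladder}, they persist at the balanced ladder for all nearby regular distributions. \qed

\setcounter{proposition}{0}\renewcommand{\theproposition}{B\arabic{proposition}}

\section{Wages That Depend Only on Type}\label{app:type}

Call an outcome or a blocking proposal \emph{type-based} if each firm pays the same wage to all of its workers of the same type $(g,v)$. The \emph{type-based core} consists of the type-based outcomes that comply with EPSW and admit no type-based block. For $n=m=2$, this is GKP's core: their four blocking conditions list the ways in which a firm can assemble a willing workforce.

\begin{proposition}\label{prop:type}
Fix a regular market.
\begin{enumerate}
\item A type-based outcome is in the type-based core if and only if it is a core outcome.
\item For every core outcome, there is a type-based core outcome with the same employment, the same profits, and the same distribution of wages in each group.
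\end{enumerate}
\end{proposition}

Propositions \ref{prop:char}--\ref{prop:few} therefore hold for the type-based core.

\begin{proof}
\textbf{Part 1.} The ``if'' direction is immediate. For the other, take an outcome in the type-based core. Dismissing overpaid workers is a type-based block, so $u\le v$. We claim that, for almost every type, all workers of that type have the same payoff. The argument follows GKP's proof of their Proposition 1.

Suppose not. Then there are a group $g$, a firm $i$, another firm $j$ (or $j=0$ for unemployment), and a set $V$ of positive measure with the following property. For each $v\in V$, both $i$ and $j$ have a positive density of workers of type $(g,v)$, with payoffs $u_j(v)<u_i(v)\le v$.

If $u_i(v)<v$ on a subset of $V$ of positive measure, firm $i$ blocks by adding $j$'s workers of those types at its existing wages $u_i(v)$. Otherwise, $u_i(v)=v$ almost everywhere on $V$. Firm $i$ then pays more than one wage, so it is segregated. It blocks by replacing its workers of these types with $j$'s, at wages $(u_j(v)+v)/2$. Both blocks are type-based and comply with EPSW, which proves the claim.

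Given the claim, all the proposals used in the proof of Lemma \ref{lem:core} are type-based. The conditions of that lemma therefore hold, and the outcome is a core outcome.

\textbf{Part 2.} By Proposition \ref{prop:char}, wages can fail to be type-based only when $\pi>0$, and only within a group $g\in D$. Let $Q$ be the quantile function of that group's wages, and pay $u^*(v):=Q(F_g(v))$ instead. Since $F_g$ is continuous, the distribution of wages is unchanged, and so are $S_g$ and the firm's profit. Since $u\le v$, we have $Q\le F_g^{-1}$, and hence $u^*(v)\le v$.

For each $w$, the members of $g$ with $u^*\le w$ have the same mass as those with $u\le w$, and they are now the group's least productive workers. Because $(v-w)^+$ is nondecreasing in $v$, the value $U(w)$ does not rise. Lemma \ref{lem:core} completes the proof.
\end{proof}

\end{document}
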